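\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem*{note}{Note}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\begin{document}

\title{On commuting Tonelli Hamiltonians: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cui--Li and Zavidovique that two commuting autonomous Tonelli Hamiltonians share their weak KAM solutions, barrier functions, Aubry sets and Ma\~n\'e sets. The main point is that a suitable increasing function of one Hamiltonian is the sum of the other and a third commuting Tonelli Hamiltonian. We also recover the additivity of $\alpha$-functions and the existence of a common $C^{1,1}$ critical subsolution.
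\end{abstract}
\maketitle

\section{Introduction}

Throughout, $M$ is a smooth compact connected Riemannian manifold without boundary. By a Tonelli Hamiltonian we mean a $C^2$ function $H:T^*M\to\R$ that is superlinear in $p$ and whose fiberwise Hessian $H_{pp}$ is everywhere positive definite. We write $L_H$ for its Lagrangian and $\phi^t_H$ for its flow. Two Hamiltonians commute if $\{H_1,H_2\}=0$, that is, if each is constant along the orbits of the other.

Cui and Li \cite{CL} and, independently, Zavidovique \cite{Za} found that commuting Tonelli Hamiltonians have the same weak KAM theory. Our purpose is to prove the six theorems of \cite{CL}, under the same hypotheses, by a simpler argument. We first fix the notation.

Let $\eta$ be a closed 1-form of class $C^2$ and $c=[\eta]\in H^1(M,\R)$. Mather's $\alpha$-function is $\alpha_H(c)=-\min_\mu\int(L_H-\eta)\,d\mu$, where $\mu$ ranges over the probability measures invariant under the Euler--Lagrange flow. The action of a curve is the integral of $L_H-\eta+\alpha_H(c)$ along it. For $t>0$, let $h^t_{H,\eta}(x,y)$ be the least action of an absolutely continuous curve going from $x$ to $y$ in time $t$. The Lax--Oleinik semigroups act on $C^0(M,\R)$ by
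\begin{align*}
T^-_{H,\eta,t}u(q)&=\min_{x\in M}\big\{u(x)+h^t_{H,\eta}(x,q)\big\},\\
T^+_{H,\eta,t}u(q)&=\max_{x\in M}\big\{u(x)-h^t_{H,\eta}(q,x)\big\},
\end{align*}
with $T^\pm_{H,\eta,0}=\mathrm{id}$. The functions fixed for all $t\ge0$ form the sets $\cS^-_H(\eta)$ and $\cS^+_H(\eta)$ of backward and forward weak KAM solutions.

The Peierls barrier is $h_{H,\eta}=\lim_{t\to\infty}h^t_{H,\eta}$; the limit exists by \cite{Fa2}. Abbreviating it to $h$, we put $\rho_{H,c}(x,y)=h(x,y)+h(y,x)$ and $A_{H,c}=\{q:h(q,q)=0\}$. Mather's barrier functions \cite{Mat} are
$$B_{H,c}(q)=h(q,q),\qquad b_{H,c}(q)=\min_{x,y\in A_{H,c}}\big\{h(x,q)+h(q,y)-h(x,y)\big\}.$$
A curve $\gamma:\R\to M$ is a $c$-minimizer if its action on every interval $[a,b]$ equals $h^{b-a}_{H,\eta}(\gamma(a),\gamma(b))$. It is regular if moreover $\rho_{H,c}(x,y)=0$ for $x$ in its $\alpha$-limit set and $y$ in its $\omega$-limit set. The Legendre transformation lifts each $c$-minimizer to an orbit of $\phi^t_H$. The Ma\~n\'e set $N^*_{H,c}\subset T^*M$ is the union of these orbits, and the Aubry set $A^*_{H,c}$ is the union of the regular ones.

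In the following statements, numbered as in \cite{CL}, $H_1$ and $H_2$ are Tonelli Hamiltonians with $\{H_1,H_2\}=0$, and $\eta$ and $c=[\eta]$ are arbitrary.

\begin{theo}
For all $s,r\ge0$ and either choice of sign,
$$T^\pm_{H_1,\eta,s}T^\pm_{H_2,\eta,r}=T^\pm_{H_2,\eta,r}T^\pm_{H_1,\eta,s}\quad\text{on }C^0(M,\R).$$
\end{theo}

\begin{rem}
On $\R^n$ this is due to Barles and Tourin \cite{BT}, after Lions and Rochet \cite{LR} had treated Hamiltonians independent of $q$. The proofs in \cite{CL} and \cite{Za} use the commutation of the two flows and Stokes' formula. See also \cite[Appendix C]{DZ1}, and \cite{Jin} for contact Hamiltonians.
\end{rem}

The next three theorems are the main result.

\begin{theo}
$\cS^-_{H_1}(\eta)=\cS^-_{H_2}(\eta)$ and $\cS^+_{H_1}(\eta)=\cS^+_{H_2}(\eta)$.
\end{theo}

\begin{rem}
The earlier proofs study solutions on the Aubry or Mather set and then propagate the conclusion to $M$. In \cite{CL}, a common solution gives the value of $H_2$ on the Aubry set of $H_1$, and this value is carried along orbits asymptotic to that set. In \cite{Za}, a common solution is combined with the symplectic invariance of the Mather set \cite{Be2,So} and with its being a uniqueness set. The simplest earlier proof that we know is that of Davini and Zavidovique \cite{DZ1}. It avoids symplectic invariance, but needs a uniqueness set on which all critical subsolutions are differentiable with the same differential. (Unlike ours, it also covers continuous strictly convex Hamiltonians.)

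Our proof involves no invariant set, uniqueness set or preliminary common solution. We write $f\circ H_1=H_2+K$, with $f$ increasing and $K$ a Tonelli Hamiltonian commuting with $H_2$. A backward solution for $H_1$ then lies in the image of $T^-_{H_2,\eta,t}$ for every $t$, and any such function is a fixed point.
\end{rem}

\begin{theo}
$h_{H_1,\eta}=h_{H_2,\eta}$. In particular, $B_{H_1,c}=B_{H_2,c}$ and $b_{H_1,c}=b_{H_2,c}$.
\end{theo}

\begin{theo}
$A^*_{H_1,c}=A^*_{H_2,c}$ and $N^*_{H_1,c}=N^*_{H_2,c}$.
\end{theo}

\begin{rem}
In \cite{CL} and \cite{Za} one first shows that $H_1$ and $H_2$ have the same conjugate pairs of solutions, and then represents the barriers through such pairs. Here Theorem 3 follows from Theorem 2 by evaluating one minimum in two ways.
\end{rem}

\begin{theo}
$\alpha_{H_1+H_2}(c)=\alpha_{H_1}(c)+\alpha_{H_2}(c)$.
\end{theo}

\begin{theo}
There is a $C^{1,1}$ function $v$ on $M$ such that $H_i(q,\eta_q+d_qv)\le\alpha_{H_i}(c)$ for all $q\in M$ and $i=1,2$.
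\end{theo}

\begin{rem}
On the torus, Theorem 5 is due to Viterbo \cite{Vi}. A refinement of Theorem 6, with $v$ strict outside the Aubry set, is in \cite{DZ1}.
\end{rem}

\begin{note}
What we believe to be new is the splitting of Lemma 3.1, its use in Theorem 2, and the direct passage to Theorem 3. The identity in Proposition 2.1 is known: it underlies \cite{BT} and is stated in \cite[Remark 6.1]{CL}. The idea of checking that an inf-convolution solves the equation of the sum also comes from \cite{BT}, where it is carried out approximately; we use the exact action, with the matching of momenta found in \cite{CL,Za}. A long-time rigidity argument akin to the last step of Theorem 2 appears in \cite{DZ2}, for one convex and one concave Hamiltonian. Lemma 5.1 is classical, and Theorem 6 is deduced from Bernard's regularization essentially as in \cite{CL,Za}.
\end{note}

\section{Proof of Theorems 1 and 5}

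We begin with two reductions, which apply to all the sections. The Hamiltonian $H(q,p+\eta_q)$ is Tonelli with Lagrangian $L_H-\eta$, and translation by $\eta$ preserves Poisson brackets because $\eta$ is closed. So we assume $\eta=0$, and drop $\eta$ and $c$ from the notation. Next, $\check H(q,p)=H(q,-p)$ satisfies $T^+_{H,t}u=-T^-_{\check H,t}(-u)$, and $\check H_1,\check H_2$ commute when $H_1,H_2$ do. So Theorems 1 and 2 need only be proved for $T_{H,t}:=T^-_{H,t}$.

The operators $T_{H,t}$ preserve order, are non-expansive in the uniform norm $\|\cdot\|$, and form a strongly continuous semigroup. We use three further standard facts about a single Tonelli Hamiltonian $H$. Semi-concavity is always meant with linear modulus.

\begin{itemize}
\item[(F1)] (\emph{First variation}; see \cite{CS,Fa4,CCF}.) The function $(t,x,y)\mapsto h^t_H(x,y)$ is locally semi-concave on $(0,\infty)\times M\times M$. A curve realizing $h^t_H(x,y)$ exists, and any such curve lifts to an orbit of $\phi_H$. If this orbit goes from $(x,p)$ to $(y,p')$, then $\big(\alpha_H-H(y,p'),-p,p'\big)$ is a superdifferential at $(t,x,y)$.

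\item[(F2)] (\emph{Viscosity solutions}; see \cite{CS,Fa3,FM}.) (a) Let $w$ be locally semi-concave on $(0,\infty)\times M$, with $w(t,\cdot)\to u$ uniformly as $t\to0$. If $\partial_tw+H(q,\partial_qw)=\alpha_H$ wherever $w$ is differentiable, then $w$ is a viscosity solution, and so $w(t,\cdot)=T_{H,t}u$. (b) A continuous function $u$ belongs to $\cS^-_H$ if and only if it is a viscosity solution of $H(q,d_qu)=a$ for some constant $a$.

\item[(F3)] (\emph{Existence of the limit defining the barrier} \cite{Fa2}.) As $t\to\infty$, $h^t_H$ converges uniformly on $M\times M$ to the continuous function $h_H$.
\end{itemize}

\begin{prop}
If $G$ and $H$ are commuting Tonelli Hamiltonians, then $\alpha_{H+G}=\alpha_H+\alpha_G$ and
$$T_{H,t}T_{G,t}=T_{H+G,t}\qquad\text{for all }t\ge0.$$
\end{prop}

\begin{proof}
Given $u\in C^0(M,\R)$, put
$$w(t,q)=T_{H,t}T_{G,t}u(q)=\min_{x,y\in M}\big\{u(x)+h^t_G(x,y)+h^t_H(y,q)\big\}.$$
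By (F1) and the compactness of $M$, $w$ is locally semi-concave for $t>0$. Also $\|w(t,\cdot)-u\|\le\|T_{G,t}u-u\|+\|T_{H,t}u-u\|\to0$ as $t\to0$.

Suppose that $w$ has differential $(\tau,p)$ at $(t_0,q_0)$, and let $x_0,y_0$ attain the minimum there. Take a minimizing orbit of $G$ for $h^{t_0}_G(x_0,y_0)$, ending at $(y_0,p_1)$, and a minimizing orbit of $H$ for $h^{t_0}_H(y_0,q_0)$, going from $(y_0,p_2)$ to $(q_0,p_3)$. The function
$$(t,y,q)\longmapsto u(x_0)+h^t_G(x_0,y)+h^t_H(y,q)-w(t,q)$$
is nonnegative and vanishes at $(t_0,y_0,q_0)$. By (F1), it has at this point the superdifferential
$$\big(\alpha_G-G(y_0,p_1)+\alpha_H-H(q_0,p_3)-\tau,\ \ p_1-p_2,\ \ p_3-p\big).$$
A superdifferential at a minimum is zero, so $p_1=p_2$ and $p_3=p$. Since $G$ is constant along the orbits of $H$, we get $G(y_0,p_1)=G(q_0,p)$. The first component now gives
$$\tau+(H+G)(q_0,p)=\alpha_H+\alpha_G.$$

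Put $\delta=\alpha_{H+G}-\alpha_H-\alpha_G$. By (F2)(a), $w(t,\cdot)+t\delta=T_{H+G,t}u$. By (F3), both $w(t,\cdot)$ and $T_{H+G,t}u$ stay bounded as $t\to\infty$. Hence $\delta=0$.
\end{proof}

Theorem 5 is the first assertion of the proposition. For Theorem 1 we may assume $s,r>0$. Rescaling time gives $T_{H,s}=T_{sH,1}$, and therefore
$$T_{H_1,s}T_{H_2,r}=T_{sH_1+rH_2,1}=T_{H_2,r}T_{H_1,s}.$$

\section{Proof of Theorem 2}

\begin{lem}
Let $G$ and $H$ be commuting Tonelli Hamiltonians. There is a smooth strictly increasing function $f:\R\to\R$ such that $K=f\circ H-G$ is a Tonelli Hamiltonian commuting with $G$.
\end{lem}

\begin{proof}
Let $I$ be the metric on the fibers. For each integer $n\ge1$ the set $\{H\le n\}$ is compact, so $m_nH_{pp}\ge G_{pp}+I$ on it for some $m_n>0$. Choose a smooth convex $f$ with $f'\ge m_1$ on $\R$ and $f'\ge m_{n+1}$ on $[n,\infty)$ for every $n\ge1$. Then
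$$K_{pp}=f'(H)H_{pp}+f''(H)\,H_p\otimes H_p-G_{pp}\ge I.$$
Thus $K$ is uniformly convex in the fibers. As $M$ is compact, $K$ is also superlinear. Finally, $\{K,G\}=f'(H)\{H,G\}=0$.
\end{proof}

Write $f\circ H_1=H_2+K$ as in the lemma, and let $u\in\cS^-_{H_1}$. Since $f$ is strictly increasing, the equations $H_1(q,d_qu)=a$ and $f(H_1(q,d_qu))=f(a)$ have the same viscosity solutions. So $u\in\cS^-_{H_2+K}$ by (F2)(b), and Proposition 2.1 gives
$$u=T_{H_2,t}v_t\quad\text{for every }t>0,\qquad\text{where }v_t=T_{K,t}u.$$
Consequently, for any $s\ge0$,
\begin{equation}\label{fix}
\|T_{H_2,s}u-u\|=\|T_{H_2,t+s}v_t-T_{H_2,t}v_t\|\le\|h^{t+s}_{H_2}-h^t_{H_2}\|.
\end{equation}
The right-hand side tends to $0$ as $t\to\infty$, by (F3). Hence $u\in\cS^-_{H_2}$. Exchanging $H_1$ and $H_2$ completes the proof of Theorem 2.

\begin{rem}
Up to this point (F3) is only a convenience. It can be replaced by the more basic facts that $h^t=h^t_H$ and the speeds of the curves realizing it are bounded uniformly in $t\ge1$. This is clear for Proposition 2.1. For \eqref{fix}, reparametrize linearly on $[0,t+r]$ a curve realizing $h^t(x,y)$, and let $e$ be the constant value of $\alpha_H-H$ on its lift. Taylor's formula gives
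$$h^{t+r}(x,y)\le h^t(x,y)+er+Cr^2/t\qquad(t\ge4,\ |r|\le t/2).$$
Taking $r=\pm\sqrt t$ shows that $e=O(t^{-1/2})$, uniformly in $x,y$. Applying the inequality with $(t,r)$ equal to $(t,s)$ and to $(t+s,-s)$, we get $\|h^{t+s}-h^t\|=O(t^{-1/2})$ for fixed $s$.
\end{rem}

\section{Proof of Theorem 3}

For continuous functions $k,l$ on $M\times M$, set
$$(k\star l)(x,y)=\min_{z\in M}\{k(x,z)+l(z,y)\}.$$
Passing to the limit in $h^s_H\star h^t_H=h^{s+t}_H$, we obtain
\begin{equation}\label{star}
h_H\star h^t_H=h^t_H\star h_H=h_H\star h_H=h_H.
\end{equation}
In particular, $h_H(x,\cdot)\in\cS^-_H$ and $-h_H(\cdot,y)\in\cS^+_H$ for all $x,y$. By Theorem 2, $h_{H_1}(x,\cdot)\in\cS^-_{H_2}$ and $-h_{H_2}(\cdot,y)\in\cS^+_{H_1}$. This means that
$$h_{H_1}\star h^t_{H_2}=h_{H_1},\qquad h^t_{H_1}\star h_{H_2}=h_{H_2}\qquad\text{for all }t>0.$$
Letting $t\to\infty$, we conclude that
$$h_{H_1}=h_{H_1}\star h_{H_2}=h_{H_2}.$$
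Since $\rho_H$, $A_H$, $B_H$ and $b_H$ are defined from $h_H$ alone, they agree for $H_1$ and $H_2$. This proves Theorem 3.

\section{Proof of Theorem 4}

It is classical that the Peierls barrier determines the Aubry and Ma\~n\'e sets \cite{Mat,Fa1,Fa4}. Since the definitions vary in the literature, we verify this for the ones given above. In this section we drop the index $H$.

\begin{lem}
A point $(q,p)$ lies in $N^*$ if and only if there are $x,y\in M$ such that
\begin{equation}\label{mane}
h(x,q)+h(q,y)=h(x,y)\quad\text{and $p$ is a subdifferential of $h(x,\cdot)$ at $q$.}
\end{equation}
It lies in $A^*$ if and only if such $x,y$ can be chosen with $\rho(x,y)=0$.
\end{lem}

\begin{proof}
Let $\gamma$ be a minimizer whose lift is at $(q,p)$ at time $0$. Choose $a_n\to-\infty$ and $b_n\to+\infty$ such that $\gamma(a_n)$ and $\gamma(b_n)$ have limits $x$ and $y$. If $\gamma$ is regular, then $\rho(x,y)=0$. Cut $\gamma|_{[a_n,b_n]}$ at time $0$, or at times $0$ and $1$. In the limit, (F3) gives
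$$h(x,y)=h(x,q)+h(q,y)=h(x,q)+h^1(q,\gamma(1))+h(\gamma(1),y).$$
In view of \eqref{star}, the function $h(x,\cdot)+h^1(\cdot,\gamma(1))$ is minimal at $q$. Its second term has the superdifferential $-p$ there, by (F1). So \eqref{mane} holds.

Conversely, assume \eqref{mane}. Starting from $q$, apply repeatedly $h=h\star h^1$ and $h=h^1\star h$, and join the successive minimum points by minimizing arcs. This gives a curve $\gamma:\R\to M$ with $\gamma(0)=q$ whose action $J(a,b)$ on $[a,b]$ satisfies
$$h(x,q)=h(x,\gamma(a))+J(a,0),\qquad h(q,y)=J(0,b)+h(\gamma(b),y)$$
for all integers $a<0<b$, and then for all real $a<0<b$ by \eqref{star}. Adding, we get
\begin{equation}\label{cal}
h(x,\gamma(a))+J(a,b)+h(\gamma(b),y)=h(x,y).
\end{equation}
By \eqref{star} this forces $J(a,b)=h^{b-a}(\gamma(a),\gamma(b))$, so $\gamma$ is a minimizer. The function $h(x,\gamma(-1))+h^1(\gamma(-1),\cdot)$ touches $h(x,\cdot)$ from above at $q$. By (F1), the momentum of $\gamma$ at time $0$ is thus a superdifferential of $h(x,\cdot)$ at $q$, and it must equal the subdifferential $p$. Hence $(q,p)\in N^*$.

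Finally, let $x'$ and $y'$ be any $\alpha$- and $\omega$-limit points of $\gamma$. Then \eqref{cal} gives $h(x,x')+h(x',y')+h(y',y)=h(x,y)$. The triangle inequality contained in \eqref{star} yields
$$0\le\rho(x',y')\le h(x',y')+h(y',y)+h(y,x)+h(x,x')=\rho(x,y).$$
So $\gamma$ is regular when $\rho(x,y)=0$.
\end{proof}

The conditions in the lemma involve only $h$. Theorem 4 is therefore a consequence of Theorem 3.

\section{Proof of Theorem 6}

We use the following result of Bernard \cite[Proposition 2]{Be1}: if $H$ is a Tonelli Hamiltonian and $u$ is semi-convex, then $T_{H,\varepsilon}u$ is $C^{1,1}$ for all sufficiently small $\varepsilon>0$.

Take $u\in\cS^+_{H_1}=\cS^+_{H_2}$, for instance $u=-h_{H_1}(\cdot,y)$. By (F1), $u=T^+_{H_1,1}u$ is semi-convex, so $v=T_{H_1,\varepsilon}u$ is $C^{1,1}$ for some $\varepsilon>0$. Let $i\in\{1,2\}$ and $s>0$. From $u=T^+_{H_i,s}u$ we get $u(z)-u(x)\le h^s_{H_i}(x,z)$ for all $x,z$, that is, $u\le T_{H_i,s}u$. By monotonicity and Theorem 1,
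$$v\le T_{H_1,\varepsilon}T_{H_i,s}u=T_{H_i,s}v.$$
Thus every $C^1$ curve $\gamma$ satisfies
$$v(\gamma(s))-v(\gamma(0))\le\int_0^s\big(L_{H_i}(\gamma,\dot\gamma)+\alpha_{H_i}\big)\,dt.$$
Dividing by $s$ and letting $s\to0$, we find $d_qv(\xi)-L_{H_i}(q,\xi)\le\alpha_{H_i}$ for all $(q,\xi)\in TM$. Taking the supremum over $\xi$ gives $H_i(q,d_qv)\le\alpha_{H_i}$, which proves Theorem 6.

\end{document}
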